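\documentclass[12pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{\Large The sharp bound for killing ramification over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a function field in $n$ variables over a field $k$, let $r\geq 2$ be invertible in $k$ and let $p$ be the smallest prime factor of $r$. We show that the ramification of any class in $H^m(K,\mu_r^{\otimes j})$ is killed by the $r^{\mathrm{th}}$ roots of $n+\ord_p(n!)$ functions. This number is at most $2n-1$. We prove that it is the best possible bound for every $n$, every $r$ and every $m\geq 3$.
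\end{abstract}

\paragraph{1. Introduction.} Let $K$ be the function field of an $n$-dimensional variety over a field $k$ and let $\alpha\in H^m(K,\Z/r)$. How many $r^{\mathrm{th}}$ roots must be adjoined to $K$ to make $\alpha$ unramified? The question comes from Saltman's work on the period-index problem \cite{S}, where two functions are used for a Brauer class on an arithmetic surface. When $k$ has characteristic zero and $\mu_r\subset K$, Pirutka \cite{P} showed that $n^2$ functions are enough (see also \cite{RS}). For $n=3$ she lowered this to four, and to three if $r$ is prime to $6$.

Antieau, Auel, Ingalls, Krashen and Lieblich \cite{AAIKL} carried her method over to Brauer classes in mixed characteristic. For a prime $r=\ell$, they obtain $N$ functions from any $N\times n$ matrix satisfying certain rank conditions modulo $\ell$. This gives $N=n$ when $\ell$ is large compared with $n$. In dimension two, Gosavi (\cite{Go} 3.1) treats classes of any degree, with an extension of degree $\ell^2$ for $\ell$ odd and of degree $8$ for $\ell=2$.

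These results leave open whether $n$ functions always suffice. We show that they do not, and we find the exact bound. If $p$ is the smallest prime factor of $r$, it is
$$N(n,r)=n+\ord_p(n!)=n+\lfloor n/p\rfloor+\lfloor n/p^2\rfloor+\cdots.$$
The upper bound (theorem \ref{up}) holds in any characteristic prime to $r$, with no assumption on roots of unity. Its proof replaces the matrices by Newton polygons. The lower bound (theorem \ref{low}) holds for all $m\geq 3$. It comes from an integrality condition in $K$-theory, a type of obstruction familiar from the period-index problem (cf. \cite{AW}). For $m=2$ we prove that the bound is optimal only when $p>n$ (remark \ref{brauer}).

\paragraph{2. Statement of the main results.} We fix integers $n\geq 1$ and $r\geq 2$. For a prime $\ell$, we write $r_\ell$ for the largest power of $\ell$ dividing $r$. Let $L$ be a function field over a field $k$ in which $r$ is invertible. A class in $H^m(L,\mu_r^{\otimes j})$ is called \emph{unramified} if its residue vanishes at every discrete valuation of rank one of $L$ which is trivial on $k$.

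\begin{theo}\label{up}
Let $k$ be a field in which $r$ is invertible, let $K$ be the function field of an integral $k$-variety of dimension $n$ and let $\alpha\in H^m(K,\mu_r^{\otimes j})$.
\begin{enumerate}
\item[(a)] There are $N=N(n,r)$ functions $f_1,\ldots,f_N\in K^*$ such that $\alpha$ is unramified over $K(f_1^{1/r},\ldots,f_N^{1/r})$, for any choice of the roots.
\item[(b)] If $\mu_r\subset K$, then $\alpha$ is unramified over some extension of $K$ of degree dividing $r^n\,n!$.
\end{enumerate}
\end{theo}

\begin{theo}\label{low}
Let $m\geq 3$. There exist a purely transcendental extension $k$ of $\mathbb C$, a smooth projective geometrically integral $k$-variety of dimension $n$ with function field $K$, and a class $\alpha\in H^m(K,\Z/r)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\alpha$ is unramified over $K(f_1^{1/r},\ldots,f_N^{1/r})$, where $f_i\in K^*$, then $N\geq N(n,r)$.
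\item[(b)] If $\alpha$ is unramified over a finite extension $L$ of $K$, then $\ord_\ell[L:K]\geq\ord_\ell(r^n\,n!)$ for every prime $\ell$ dividing $r$.
\end{enumerate}
\end{theo}

We begin with four lemmas, in which $k$ and $K$ are as in theorem \ref{up}. Until the end of section 6, all valuations are trivial on $k$. A valuation with values in $\Z$ is not assumed to be surjective.

\paragraph{3. Local description.} We first reduce to a question about finitely many functions. If $\alpha$ is a sum of symbols, the entries of these symbols will do. In general we use the known structure of the cohomology of a henselian field (cf. \cite{W}).

\begin{lem}\label{local}
For $\alpha\in H^m(K,\mu_r^{\otimes j})$ there is a finite set $S\subset K^*$ with the following property. If $L/K$ is finite and $u$ is a normalized discrete valuation of $L$ with $u(S)\subset r\Z$, then $\alpha_L$ has zero residue at $u$.
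\end{lem}

\begin{proof}
We may assume that $r$ is a power of a prime $\ell$. The set $\mathcal Z$ of all valuation rings of $K$ containing $k$ is closed in $\{0,1\}^K$, hence compact.

Let $\OO\in\mathcal Z$. Its value group $\Gamma$ is torsion-free of finite rational rank, so $\Gamma/r$ is a free $\Z/r$-module of finite rank. Choose $t_1,\ldots,t_d\in K^*$ whose values form a basis, and put $t_J=\cup_{i\in J}(t_i)$ for $J\subset\{1,\ldots,d\}$. Let $\OO^h$ be the henselization and $K^h$ its fraction field. The inertia group of $K^h$ is an extension of $\Z_\ell^d$ by a group of order prime to $\ell$, and its cohomology modulo $r$ is free on the classes $t_J$. As these classes are defined over $K^h$, the Hochschild--Serre spectral sequence degenerates. We get a unique expression over $K^h$
\begin{equation}\label{dec}
\alpha=\sum_J\alpha_J\cup t_J,\qquad \alpha_J\in H^{m-|J|}(\OO^h,\mu_r^{\otimes (j-|J|)}).
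\end{equation}

Henselization and \'etale cohomology commute with filtered colimits of rings. Hence we can find a finitely generated $k$-algebra $A\subset\OO$ with fraction field $K$ and an \'etale $A$-algebra $B$ such that:
\begin{itemize}
\item the $\alpha_J$ are defined over $B$ and (\ref{dec}) holds over $B\otimes_AK$;
\item there is an $A$-algebra map $B\to A/\mathfrak p$, where $\mathfrak p$ is the center of $\OO$ on $A$.
\end{itemize}
The rings in $\mathcal Z$ which contain $A$ and whose maximal ideal contains $\mathfrak p$ form an open neighborhood of $\OO$. Cover $\mathcal Z$ by finitely many such neighborhoods, and let $S$ consist of all the corresponding $t_i$.

Let $u$ be as in the statement. The ring $\OO_u\cap K$ lies in one of these neighborhoods. By Hensel's lemma, $A\to\OO_u$ extends to $B\to\OO_u^h$, so that (\ref{dec}) holds over the fraction field of $\OO_u^h$. In this field each $t_i$ is a unit times an $r^{\mathrm{th}}$ power. Thus $\alpha$ comes from $\OO_u^h$ and its residue is zero.
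\end{proof}

\paragraph{4. Divisors and polynomials.} We say that effective Cartier divisors on an $n$-dimensional variety \emph{meet properly} if the intersection of any $c$ of them has dimension at most $n-c$. In particular it is empty for $c>n$. In characteristic zero, the next lemma follows from Hironaka's theorem. We prove it by tropical compactification (cf. \cite{T}).

\begin{lem}\label{toric}
Let $S\subset K^*$ be finite. There exist an integral projective $k$-variety $X$ with function field $K$ and effective Cartier divisors $D_1,\ldots,D_s$ on $X$ which meet properly, such that the Cartier divisor of every element of $S$ lies in $\sum_i\Z D_i$.
\end{lem}

\begin{proof}
Enlarge $S$ so that it generates $K$ over $k$. It then defines a $K$-point of the torus $\mathbb G_m^S$. For each subset $I\subset S$ with $n+1$ elements, choose a nonzero polynomial relation $\Phi_I$ over $k$ among the elements of $I$. Choose a smooth projective toric compactification of $\mathbb G_m^S$ whose fan is so fine that, for any two exponents $\mu,\mu'$ occurring in the same $\Phi_I$, the linear form $\mu'-\mu$ does not change sign on any cone. Let $X$ be the closure of our point and let the $D_i$ be the restrictions to $X$ of the boundary divisors. We only have to check that they meet properly.

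Let $x\in X$ lie in the orbit attached to a cone $\sigma$, so that $x$ lies on exactly $\dim\sigma$ of the $D_i$. Divide $\Phi_I$ by a monomial whose exponent $\mu$ is smallest on $\sigma$. We get a relation with nonzero constant term among characters regular at $x$. So for some other exponent $\mu'$ the character $\mu'-\mu$ is nonzero at $x$, which means that $\mu'-\mu$ is orthogonal to $\sigma$. Thus any $n+1$ coordinates of $\mathbb R^S$ are linearly dependent on $\sigma$, and $\dim\sigma\leq n$.

Let now $W\subset X$ be closed, irreducible and contained in exactly $c$ of the $D_i$. We show that $c+\dim W\leq n$ by induction on $\dim W$. The case of a point has just been done. If $\dim W>0$, then $W$ is not contained in an orbit, because $W$ is complete and orbits are affine. Hence $W$ meets some $D_i$ which does not contain it. A component of $W\cap D_i$ has dimension $\dim W-1$ and lies on at least $c+1$ of the divisors, so the induction hypothesis applies.
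\end{proof}

We next encode each $D_i$ by the roots of a polynomial. As in \cite{S} and \cite{P}, we use auxiliary divisors in general position. Roots are counted with multiplicity.

\begin{lem}\label{poly}
Let $S\subset K^*$ be finite. There exist an integer $d$ prime to $r$ and monic polynomials
$$P_i=\sum_{a=0}^nc_{ia}Z^{n-a},\qquad c_{ia}\in K^*,\quad i=1,\ldots,s,$$
with the following property. For every valuation $v:K^*\to\Z$, extended in any way to $\bar K$, there is $\theta\in r\Z$ such that:
\begin{enumerate}
\item[(i)] the product $\prod_iP_i$ has at most $n$ roots of valuation less than $\theta$;
\item[(ii)] for $g\in S$, the number $d\,v(g)$ is an integral linear combination of the numbers
$\delta_i=\sum_{P_i(z)=0}\max(0,\theta-v(z))$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $X$ and the $D_i$ from lemma \ref{toric}. Let $H$ be a line bundle such that $\OO(D_i)\otimes H^{ra}$ is ample for all $i$ and all $1\leq a\leq n$. Every sufficiently high power of an ample line bundle has a section which is nonzero at finitely many given closed points. So we can choose, one after the other, nonzero sections of powers of these bundles, with exponents prime to $r$, such that their divisors and the $D_i$ together meet properly. Let $d$ be the product of the exponents. Raising the sections to suitable powers, we get
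$$h_{ia}\in H^0(X,\OO(dD_i)\otimes H^{rda}),\qquad 0\leq a\leq n,$$
where $h_{i0}$ is the canonical section, with divisor $dD_i$. At most $n$ of the $h_{ia}$ vanish at any point of $X$. Fix a nonzero rational section $\tau$ of $H^d$ and put $c_{ia}=h_{ia}/(h_{i0}\tau^{ra})$.

Let $x$ be the center of $v$ on $X$. Trivialize $H$ and the $\OO(D_i)$ at $x$, and put $\theta=-r\,v(\tau)$. As $z$ runs through the roots of $P_i$, the element $\tau^rz$, of valuation $v(z)-\theta$, runs through the roots of $\sum_ah_{ia}Z^{n-a}$. Let $a_i$ be the least index with $h_{ia_i}(x)\neq0$. The Newton polygon of the last polynomial shows that it has exactly $a_i$ roots of negative valuation, and that the sum of their valuations is $-v(h_{i0})$. Now (i) holds because $\sum_i a_i\leq n$. Assertion (ii) holds because $\delta_i=v(h_{i0})$ is $d$ times the value of a local equation of $D_i$.
\end{proof}

\paragraph{5. Construction of the functions.} In this section we fix a prime $\ell$. Let $C_{ia}$, $1\leq i\leq s$, $0\leq a\leq n$, be the coordinates of $(\mathbb P^n_k)^s$, and let $\mathbb G_m$ act with weight $a$ on $C_{ia}$. By a \emph{form of type $(w,j)$} we mean a polynomial over $k$ all of whose monomials have total weight $wj$ and, for each $i$, degree $w$ in $C_{i0},\ldots,C_{in}$.

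Let $A=(A_1,\ldots,A_s)$ be a family of nonempty subsets of $\{0,\ldots,n\}$. We denote by $T_A\subset(\mathbb P^n_k)^s$ the stratum where $C_{ia}\neq0$ if and only if $a\in A_i$, and we put
$$j_A^-=\sum_i\min A_i,\qquad j_A^+=\sum_i\max A_i.$$
We call $A$ \emph{admissible} if $j_A^-<j_A^+\leq n$. In this case, let $g_A$ be the greatest common divisor of all differences between two elements of the same $A_i$, and let $q_A$ be the largest power of $\ell$ dividing $g_A$.

Finally, let $\mathcal I$ be the set of pairs $(q,j)$, where $q\in\{1,\ell,\ell^2,\ldots\}$ and $j$ is a multiple of $q$ with $1\leq j\leq n$. It has $n+\ord_\ell(n!)$ elements.

\begin{lem}\label{forms}
For each $(q,j)\in\mathcal I$ one can choose a positive integer $w=w_{q,j}$ with $\ord_\ell w=\ord_\ell q$, and forms $F_{q,j}$ and $G_{q,j}$ of types $(w,j)$ and $(w,j-1)$, such that the following holds. For every admissible $A$, the products $F_{q,j}G_{q,j}$ with $q=q_A$ have no common zero on $T_A$.
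\end{lem}

\begin{proof}
Let $A$ be admissible and let $j_A^-\leq j\leq j_A^+$. We claim that for every large multiple $w$ of $g_A$ there is a monomial of type $(w,j)$ which does not vanish on $T_A$. We need nonnegative integers $\mu_{ia}$, $a\in A_i$, with
$$\sum_{a\in A_i}\mu_{ia}=w\ \text{ for all } i,\qquad \sum_{i,a}a\mu_{ia}=wj.$$
This is clear for $j=j_A^\pm$. Otherwise the system with $w=1$ has a real solution with all coordinates positive. So the positive solutions for $w$ contain a ball of radius proportional to $w$ in the affine space of real solutions. An integral solution exists because $g_A$ divides $w(j-j_A^-)$. The integral solutions thus form a translate of a lattice of full rank which is independent of $w$, and the claim follows.

We say that $(q,j)\in\mathcal I$ \emph{concerns} an admissible $A$ if $q=q_A$ and $j_A^-<j\leq j_A^+$. We treat the pairs one at a time. At each step, let $Z_A\subset T_A$ be the common zero locus of the products already chosen for pairs which concern $A$.

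For the current pair $(q,j)$, pick a closed point on each irreducible component of $Z_A$, for each $A$ that it concerns. Take $w=qe$, with $e$ large, prime to $\ell$ and divisible by the prime-to-$\ell$ part of $n!$. Then $g_A$ divides $w$ for all these $A$. By the claim, at each chosen point some form of type $(w,j)$ and some form of type $(w,j-1)$ do not vanish. If $k$ is infinite, general forms $F_{q,j}$ and $G_{q,j}$ of these types vanish at none of the points. If $k$ is finite, we choose forms over a large finite extension $k'$ of degree prime to $\ell$ which are nonzero at all geometric points above the chosen points, and we take their norms to $k$. This multiplies $w$ by $[k':k]$.

Each pair which concerns $A$ thus lowers the dimension of $Z_A$, as long as $Z_A$ is nonempty. The number of these pairs is
$$\frac{j_A^+-j_A^-}{q_A}\ \geq\ \sum_i(|A_i|-1)=\dim T_A.$$
So $Z_A$ is finite at the end. But $Z_A$ is stable under $\mathbb G_m$, and the orbits in $T_A$ have dimension one since $j_A^-<j_A^+$. Hence $Z_A$ is empty.
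\end{proof}

\paragraph{6. Proof of theorem \ref{up}.} Take $S$ from lemma \ref{local} and the polynomials $P_i$ from lemma \ref{poly}. For a prime $\ell$ dividing $r$, we evaluate the forms of lemma \ref{forms} at the coefficients $c=(c_{ia})$ and put
$$f_{q,j}=F_{q,j}(c)/G_{q,j}(c).$$
If the numerator or the denominator is zero, we put $f_{q,j}=1$. We claim that for every valuation $v:K^*\to\Z$,
\begin{equation}\label{key}
v(f_{q,j})\in r_\ell\Z\ \text{ for all }(q,j)\in\mathcal I\quad\Longrightarrow\quad v(S)\subset r_\ell\Z.
\end{equation}

Extend $v$ to $\bar K$ and let $\theta$ be as in lemma \ref{poly}. Let $z$ be a root of $\prod_iP_i$ with $\lambda=v(z)<\theta$. Write
$$c_{ia}z^{-a}=b_iy_{ia},\qquad b_i\in\bar K^*,\quad \min_av(y_{ia})=0.$$
The reduction $\bar y$ of $y=(y_{ia})$ lies in some stratum $T_A$. We have $P_i(zZ)=z^nb_i\sum_ay_{ia}Z^{n-a}$. Hence $P_i$ has $\min A_i$ roots of valuation less than $\lambda$, and $\max A_i-\min A_i$ roots of valuation $\lambda$. By lemma \ref{poly}(i), $A$ is admissible.

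Lemma \ref{forms} gives a pair $(q,j)$ with $q=q_A$ such that $F_{q,j}(y)$ and $G_{q,j}(y)$ are units. By homogeneity,
$$f_{q,j}=z^{w}\,F_{q,j}(y)/G_{q,j}(y),\qquad w=w_{q,j},$$
so that $v(f_{q,j})=w\lambda$. Under the hypothesis of (\ref{key}) we get $q_A\lambda\in r\Z_{(\ell)}$. For each $i$, the number of roots of $P_i$ of valuation $\lambda$ is a multiple of $q_A$. So their total contribution to $\delta_i$ lies in $r\Z_{(\ell)}$. Summing over $\lambda$, we get $\delta_i\in r\Z_{(\ell)}$, and (\ref{key}) follows from lemma \ref{poly}(ii).

For each $\ell$ dividing $r$ we now have $n+\ord_\ell(n!)\leq N$ functions. We complete the list with $1$'s, denote it by $f_1^{(\ell)},\ldots,f_N^{(\ell)}$, and put
$$f_i=\prod_{\ell\mid r}\big(f_i^{(\ell)}\big)^{r/r_\ell}.$$
Let $u$ be a normalized discrete valuation of $K(f_1^{1/r},\ldots,f_N^{1/r})$. Then $r$ divides $u(f_i)$, so $r_\ell$ divides $u(f_i^{(\ell)})$ for all $i$ and $\ell$. Applying (\ref{key}) to the restriction of $u$ to $K$, we get $u(S)\subset r\Z$. Lemma \ref{local} gives (a).

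For (b), write $\prod_iP_i=Z^{sn}+e_1Z^{sn-1}+\cdots$ and put $Q=Z^n+e_1Z^{n-1}+\cdots+e_n$. Let $L$ be the splitting field of $Q(Z^r)$. Its degree divides $n!\,r^n$. Let $u$ be a normalized discrete valuation of $L$. Extend it to $\bar K$ and let $\theta$ be as in lemma \ref{poly}. The part of the Newton polygon of $\prod_iP_i$ corresponding to roots of valuation less than $\theta$ has length at most $n$, so it is also part of the Newton polygon of $Q$. The roots of $Q$ are $r^{\mathrm{th}}$ powers in $L$, so these valuations lie in $r\Z$. Hence all $\delta_i$ lie in $r\Z$ and $u(S)\subset r\Z$. We conclude again by lemma \ref{local}. \qed

\paragraph{7. A generic example.} We turn to theorem \ref{low}. Let $\mathbb P=(\mathbb P^n_{\mathbb C})^{n+1}$, with coordinates $X_{ij}$, $0\leq i,j\leq n$. Let $x_0,\ldots,x_n$ be the hyperplane classes of the factors. Let $V$ be the affine space of $n^2$-tuples of sections of $\OO(e,\ldots,e)$, and let $\mathcal X\subset\mathbb P\times V$ be the universal zero locus. Its generic fiber $X_0$ is a smooth projective geometrically integral variety of dimension $n$ over $k_0=\mathbb C(V)$.

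We take $e$ large enough for Nori's connectivity theorem (\cite{N}, theorem 4) to apply. For every smooth morphism $U\to V$ whose image consists of tuples of nonzero sections, the restriction map
$$H^i(\mathbb P\times U,\Q)\to H^i(\mathcal X\times_VU,\Q)$$
is then injective for $i\leq2n$. Put $k_\nu=k_0(t_1,\ldots,t_\nu)$, where the $t_i$ are independent variables, and $X_\nu=X_0\times_{k_0}k_\nu$.

\begin{lem}\label{chow}
We have $\CH(X_\nu)=\Z[x_0,\ldots,x_n]/(x_0,\ldots,x_n)^{n+1}$. The image of the Chern character $K_0(X_\nu)\to\CH(X_\nu)_\Q$ is the subring
$$R=\Z[y_0,\ldots,y_n]/(y_0,\ldots,y_n)^{n+1},\qquad y_i=\exp(x_i)-1.$$
\end{lem}

\begin{proof}
The variety $\mathcal X\times\mathbb A^\nu$ is a vector bundle over $\mathbb P$, and $X_\nu$ is its generic fiber over $V\times\mathbb A^\nu$. By homotopy invariance and localization, $\CH(\mathbb P)\to\CH(X_\nu)$ and $K_0(\mathbb P)\to K_0(X_\nu)$ are surjective. Suppose that a homogeneous polynomial of degree at most $n$ in the $x_i$ vanishes in $\CH(X_\nu)$. Then it vanishes in $\CH(\mathcal X\times_VU)$ for some dense open $U\subset V\times\mathbb A^\nu$. By Nori's theorem its cohomology class on $\mathbb P\times U$ is zero, so the polynomial is zero. Both assertions follow.
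\end{proof}

Let $C$ be a positive integer, to be fixed in section 8 in terms of $n$ and $r$. Put $q=m-1\geq2$ and $B=2r^{Cq}+1$. We take $M=n(n+1)Bq$ variables $t_1,\ldots,t_M$, which we also label as
$$t_{ijbh},\qquad 0\leq i\leq n,\quad 1\leq j\leq n,\quad 1\leq b\leq B,\quad 1\leq h\leq q.$$
Let $k=k_M$, $X=X_M$ and $K=k(X)$. We identify $\mu_r$ with $\Z/r$, put $a_{ij}=X_{ij}/X_{i0}\in K^*$, and define
$$\gamma_{ij}=\sum_{b=1}^B(t_{ijb1})\cup\cdots\cup(t_{ijbq})\in H^q(k,\Z/r),\qquad \alpha=\sum_{i,j}\gamma_{ij}\cup(a_{ij}).$$
For a family of integers $c=(c_{ij})$ we write $\gamma_c=\sum c_{ij}\gamma_{ij}$. Let $u$ be a normalized discrete valuation, trivial on $k$, of a finite extension of $K$. The residue of $\alpha$ at $u$ is, up to sign, the image of $\gamma_c$ with $c_{ij}=u(a_{ij})$.

The next lemma says that the subvarieties on which such a residue vanishes have highly divisible classes.

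\begin{lem}\label{divis}
Let $\ell$ be a prime dividing $r$ and let $c\not\equiv0\pmod{r_\ell}$. If $W\subset X$ is an integral closed subvariety such that $\gamma_c$ vanishes over $k(W)$, then $[W]\in\ell^C\CH(X)$.
\end{lem}

\begin{proof}
We identify all the rings $\CH(X_\nu)$ by lemma \ref{chow}. The specialization map $\CH(X_\nu)\to\CH(X_{\nu-1})$ at $t_\nu=0$ (\cite{F} 20.3) is then the identity. For a finite extension $F$ of the function field of a subvariety $W'\subset X_\nu$, put $[F]=[F:k_\nu(W')]\,[W']$. Take the closure of $W'$ over the ring $k_{\nu-1}[t_\nu]_{(t_\nu)}$ and normalize it in $F$. The components of the special fiber give discrete valuations $u$ of $F$, with residue fields $F_u$, and specialization gives
$$[F]=\sum_uu(t_\nu)\,[F_u].$$

We start with $F=k(W)$ and apply this for $\nu=M,\ldots,1$. Each term of the resulting expression for $[W]$ corresponds to a composite valuation $w$ of $k(W)$, with value group $\Gamma\simeq\Z^M$. Its coefficient is the index in $\Gamma$ of the subgroup generated by $w(t_1),\ldots,w(t_M)$. It suffices to show that $\ell^C$ divides this index. Let
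$$U=\{(\varphi(w(t_\nu)))_\nu\ :\ \varphi\in\mathrm{Hom}(\Gamma,\mathbb F_\ell)\}\subset\mathbb F_\ell^M.$$
The index is divisible by $\ell^{\,\mathrm{codim}\,U}$, so we need $\mathrm{codim}\,U\geq C$.

By the norm residue theorem \cite{V}, the group $H^q(k(W),\Z/r)$ is the Milnor $K$-group $K_q(k(W))$ modulo $r$. It maps to $(\Lambda^q\Gamma)/r$ by $\{g_1,\ldots,g_q\}\mapsto w(g_1)\wedge\cdots\wedge w(g_q)$. Let $c'$ be the quotient of $c$ by the largest power of $\ell$ dividing all the $c_{ij}$. This power is smaller than $r_\ell$ and $\Lambda^q\Gamma$ is free, so the vanishing of $\gamma_c$ gives
$$\sum_{i,j,b}c'_{ij}\,w(t_{ijb1})\wedge\cdots\wedge w(t_{ijbq})\equiv0\pmod\ell.$$
Let $(\epsilon_{ijbh})$ be the standard basis of $\mathbb F_\ell^M$. We have shown that the alternating form $\Omega=\sum c'_{ij}\,\epsilon^*_{ijb1}\wedge\cdots\wedge\epsilon^*_{ijbq}$ vanishes on $U$.

Fix $(i,j)$ with $c'_{ij}\not\equiv 0\pmod\ell$ and write $\epsilon_{bh}=\epsilon_{ijbh}$. Suppose that $\mathrm{codim}\,U<C$. As $B>2\ell^{Cq}$, there are three distinct indices $b,b',b''$ with $\epsilon_{bh}\equiv\epsilon_{b'h}\equiv\epsilon_{b''h}$ modulo $U$ for all $h$. The vectors
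$$\epsilon_{b1}-\epsilon_{b'1},\quad\epsilon_{b2}-\epsilon_{b''2},\quad\ldots,\quad\epsilon_{bq}-\epsilon_{b''q}$$
lie in $U$. Since $q\geq2$, only the term of index $b$ contributes to the value of $\Omega$ on them. This value is $c'_{ij}\neq0$, a contradiction.
\end{proof}

\paragraph{8. Proof of theorem \ref{low}.} Let $\ell$ be a prime dividing $r$. We call a field containing $k$ \emph{$\ell$-negligible} if it has an extension of degree at most $r^{2n}$ over which some $\gamma_c$ with $c\not\equiv0\pmod{r_\ell}$ vanishes.

\begin{lem}\label{grr}
The following holds if $C$ is large enough in terms of $n$ and $r$. Let $\rho>1$ be a power of $\ell$ dividing $r$ and let $K'/K$ be an extension of finite degree $d$. Assume that every normalized discrete valuation $v$ of $K'$, trivial on $k$, either has an $\ell$-negligible residue field or satisfies $v(a_{ij})\in\rho\Z$ for all $i,j$. Then $\ord_\ell d\geq\ord_\ell(\rho^n\,n!)$.
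\end{lem}

\begin{proof}
Let $Y$ be a smooth projective model of $K'$ with a morphism $\pi:Y\to X$. Let $D_i$ be the divisor $X_{i0}=0$ on $X$. The multiplicity of $\pi^*D_i$ along a prime divisor with valuation $v$ is $-\min(0,v(a_{i1}),\ldots,v(a_{in}))$. Hence
$$\pi^*D_i=\rho D_i'+E_i,$$
where every component $E$ of $E_i$ has an $\ell$-negligible function field.

For such an $E$, take an extension of $k(E)$ of degree $\delta\leq r^{2n}$ which kills some $\gamma_c$ with $c\not\equiv0\pmod{r_\ell}$. Let $E'$ be a smooth projective model of it with a morphism $\psi:E'\to Y$. By specialization along a regular system of parameters, $\gamma_c$ vanishes over the residue field of every point of $E'$. Suppose that a subvariety $W'\subset E'$ is generically finite over its image $W\subset X$. The proof of lemma \ref{divis} applies word for word with $F=k(W')$ in place of $k(W)$, and shows that $(\pi\psi)_*[W']=[F]\in\ell^C\CH(X)$. The other subvarieties of $E'$ push forward to zero. So for every $\zeta\in\CH(Y)$ we have
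\begin{equation}\label{small}
\delta\,\pi_*(E\cdot\zeta)=(\pi\psi)_*\psi^*\zeta\in\ell^C\CH(X).
\end{equation}

Put $\tau=\td(Y)\,\pi^*\td(X)^{-1}$. By the Grothendieck--Riemann--Roch theorem (\cite{F} 15.2) and lemma \ref{chow}, the ring $R$ contains $\xi=\ch(R\pi_*\OO_Y)=\pi_*\tau$. It also contains
\begin{align*}
\ch(R\pi_*\OO_Y(D_i'))&=\exp(x_i/\rho)\,\pi_*(\exp(-E_i/\rho)\,\tau)\\
&=(1+y_i)^{1/\rho}\,\xi+(1+y_i)^{1/\rho}\,\pi_*(E_i\cdot\zeta_i),
\end{align*}
where $\zeta_i=\tau\sum_{h=1}^n(-1/\rho)^hE_i^{h-1}/h!$.

The denominators of $\zeta_i$, of $(1+y_i)^{1/\rho}$, and of the monomials in the $x_h$ written in terms of the $y_h$, are bounded in terms of $n$ and $r$. So is $\delta$. By (\ref{small}), we can therefore fix $C$, depending only on $n$ and $r$, so that the last term above always lies in $R\otimes\Z_{(\ell)}$. We obtain
\begin{equation}\label{int}
(1+y_i)^{1/\rho}\,\xi\in R\otimes\Z_{(\ell)},\qquad i=0,\ldots,n.
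\end{equation}

Write $\xi=d+\xi_1+\cdots+\xi_n$, with $\xi_h$ homogeneous of degree $h$ in $y_0,\ldots,y_n$. These $n$ forms in $n+1$ variables have a nontrivial common zero $(\beta_0,\ldots,\beta_n)$ over $\bar\Q_\ell$. After scaling, all the $\beta_h$ are integral over $\Z_\ell$ and $\beta_i=1$ for some $i$. Substitute $y_h=\beta_hT$ in (\ref{int}) for this $i$. We find that $d\,(1+T)^{1/\rho}$ has integral coefficients modulo $T^{n+1}$. The coefficient of $T^n$ is
$$d\,\binom{1/\rho}{n}=d\,\frac{(1-\rho)(1-2\rho)\cdots(1-(n-1)\rho)}{\rho^n\,n!}.$$
The numerator of the fraction is prime to $\ell$, and the lemma follows.
\end{proof}

We now prove the theorem. Suppose that $\alpha$ is unramified over a finite extension $L$ of $K$. By the formula for the residues of $\alpha$, lemma \ref{grr} applies to $K'=L$ and $\rho=r_\ell$. This gives (b).

For (a), let $L=K(f_1^{1/r},\ldots,f_N^{1/r})$. We may assume that $N\leq2n$. Let $p$ be the smallest prime factor of $r$ and let $K'=K(f_1^{1/p},\ldots,f_N^{1/p})\subset L$. Let $v$ be a normalized discrete valuation of $K'$, trivial on $k$, such that some $v(a_{ij})$ is prime to $p$. Let $u$ be a normalized valuation of $L$ above $v$.

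The extension $L/K'$ is abelian of exponent dividing $r/p$, and its inertia groups are cyclic. So the ramification index of $u$ over $v$ divides $r/p$, and $c=(u(a_{ij}))$ is nonzero modulo $r_p$. As $\alpha_L$ is unramified, $\gamma_c$ vanishes over the residue field of $u$. This field has degree at most $r^{2n}$ over the residue field of $v$, which is therefore $p$-negligible. Thus lemma \ref{grr} applies to $K'$ with $\rho=p$. Since $[K':K]$ divides $p^N$, we get $N\geq n+\ord_p(n!)$. \qed

\begin{rem}
Theorem \ref{up} holds with the same bounds for any finite family of classes, of arbitrary degrees and twists: one takes the union of the sets $S$.
\end{rem}

\begin{rem}
We have $N(3,r)=3$ if $r$ is prime to $6$ and $N(3,r)=4$ otherwise. So the bounds for threefolds in \cite{P} cannot be improved for $m\geq3$.

In higher dimension the matrix method need not reach $N(n,\ell)$. An $N\times n$ matrix $T$ is $\ell$-Pirutka in the sense of \cite{AAIKL} exactly when the linear code $\{(x,Tx)\}\subset\mathbb F_\ell^{n+N}$ has minimum distance at least $n+1$. Griesmer's bound \cite{Gr} for such a code reads $N\geq N(n,\ell)$, and it is not always attained. For instance, if $n<\ell<2n-1$, then $N(n,\ell)=n$, while by Ball's theorem \cite{B} there is no such code with $N=n$.
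\end{rem}

\begin{rem}\label{brauer}
For $m=2$, a standard example shows that at least $n$ functions are needed. Take $k=\mathbb C(t_1,\ldots,t_n)$, $K=k(z_1,\ldots,z_n)$ and $\alpha=\sum_i(t_i)\cup(z_i)$. Suppose that $\alpha$ is unramified over a finite extension $L$. Extend the lexicographic valuation $K^*\to\Z^n$ to a valuation $w$ of $L$, with value group $\Gamma$ and residue field $\kappa$.

By purity for the Brauer group of a smooth projective model of $L$, the class $\alpha_L$ comes from the valuation ring of $w$. By uniqueness in (\ref{dec}), the element $\prod_it_i^{\varphi(w(z_i))}$ is then an $r^{\mathrm{th}}$ power in $\kappa$ for every homomorphism $\varphi:\Gamma\to\Z$. These exponents form a subgroup of index $[\Gamma:\Z^n]$ in $\Z^n$. Hence $[L:K]\geq[\kappa:k]\,[\Gamma:\Z^n]\geq r^n$.

So theorem \ref{up}(a) is also optimal for $m=2$ when $p>n$. When $m=2$ and $p\leq n$, the optimal bound lies between $n$ and $N(n,r)$, and we do not determine it. Saltman's results on surfaces (cf. \cite{RS}, section 2) show that Brauer classes can behave better than classes of higher degree.
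\end{rem}

\begin{thebibliography}{AAIKL}

\bibitem[AAIKL]{AAIKL} B. Antieau, A. Auel, C. Ingalls, D. Krashen and M. Lieblich, \emph{Period-index bounds for arithmetic threefolds}, Invent. Math. \textbf{216} (2019); arXiv:1704.05489.

\bibitem[AW]{AW} B. Antieau and B. Williams, \emph{The period-index problem for twisted topological $K$-theory}, Geom. Topol. \textbf{18} (2014), 1115--1148.

\bibitem[B]{B} S. Ball, \emph{On sets of vectors of a finite vector space in which every subset of basis size is a basis}, J. Eur. Math. Soc. \textbf{14} (2012), 733--748.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Go]{Go} S. Gosavi, \emph{Generalized period-index problem with an application to quadratic forms}, arXiv:1910.02473.

\bibitem[Gr]{Gr} J. H. Griesmer, \emph{A bound for error-correcting codes}, IBM J. Res. Develop. \textbf{4} (1960), 532--542.

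\bibitem[N]{N} M. V. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. \textbf{111} (1993), 349--373.

\bibitem[P]{P} A. Pirutka, \emph{A bound to kill the ramification over function fields}, arXiv:1105.3942.

\bibitem[RS]{RS} L. Rowen and D. J. Saltman, \emph{Tensor products of division algebras and fields}, arXiv:1106.5517.

\bibitem[S]{S} D. J. Saltman, \emph{Division algebras over $p$-adic curves}, J. Ramanujan Math. Soc. \textbf{12} (1997), 25--47; correction, ibid. \textbf{13} (1998), 125--129.

\bibitem[T]{T} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\bibitem[V]{V} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\bibitem[W]{W} A. R. Wadsworth, \emph{$p$-Henselian fields: $K$-theory, Galois cohomology, and graded Witt rings}, Pacific J. Math. \textbf{105} (1983), 473--496.

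\end{thebibliography}

\end{document}
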